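\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Open periodic structures]{Absolute continuity and absence of trapped
modes for open periodic structures with general leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
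We study acoustic and Maxwell operators in media that are periodic in some
directions and homogeneous at large distance in the others, such as gratings,
photonic crystal slabs and periodic fibers. For anisotropic, piecewise
Lipschitz coefficients and arbitrary periodic Lipschitz obstacles, we prove
that the positive spectrum is purely absolutely continuous. We also prove that
no defect confined to a proper convex cone, and in particular no bounded
defect, creates a positive eigenvalue. No symmetry, monotonicity or smallness
is required. The proof treats radiation into the surrounding medium as a
nonlocal attenuation, whose unique continuation properties do not depend on
the local part of the equation. The same principle gives absolute continuity
for fully periodic operators containing a fractional Laplacian.

\medskip\noindent
{\bf Mathematics subject classification 2020:} 35P05, 35B60, 35Q61, 35R11.
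\end{abstract}

\maketitle

\section{Introduction}

Let $d,m\geq1$, $R>0$, and let $\Gamma$ be a lattice of full rank in $\R^d$.
We write $(x,y)\in\R^d\times\R^m$ and call \emph{periodic} anything invariant
under $(x,y)\mapsto(x+\gamma,y)$, $\gamma\in\Gamma$. Let
$\Omega\subset\R^{d+m}$ be a connected periodic open set with Lipschitz
boundary, possibly empty, such that
\begin{equation}\label{ends}
\Omega\cap\{|y|>R\}=\bigcup_{e}\,\R^d\times G_e\neq\emptyset ,
\end{equation}
where each $G_e$ is a connected component of $\{y\in\R^m:|y|>R\}$. The sets
$\R^d\times G_e$ are the \emph{ends}. There is one end if $m\geq2$, and there
are one or two if $m=1$. Let $\rho$ be a scalar function and let
$a,\varepsilon,\mu$ be real symmetric matrix functions on $\Omega$. We assume
that
\begin{equation}\label{coe}
\rho,\ a,\ \varepsilon,\ \mu\ \text{ are measurable, bounded and uniformly
positive},
\end{equation}
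that they are periodic, and that on each end they are constant and scalar. We
consider the acoustic operator and, when $d+m=3$, the Maxwell operator
\begin{equation}\label{ops}
-\rho^{-1}\dv(a\nabla\,\cdot\,)\ \text{ in }L^2(\Omega,\rho),\qquad
\varepsilon^{-1}\curl(\mu^{-1}\curl\,\cdot\,)\ \text{ in }
L^2(\Omega,\varepsilon;\C^3).
\end{equation}
Both are defined by their quadratic forms. The form domain is $H^1_0(\Omega)$
or $H^1(\Omega)$ for the first, and the closure $H_0(\curl,\Omega)$ of
$C_0^\infty(\Omega;\C^3)$ in $H(\curl,\Omega)$ for the second.

Given $x_0\in\R^d$, a unit vector $\omega\in\R^d$ and $\delta\in(0,1)$, set
\begin{equation}\label{K}
K=\{(x,y):\ (x-x_0)\cdot\omega\geq\delta|x-x_0|,\ |y|\leq R\}.
\end{equation}
A \emph{structure with a defect in $K$} consists of a connected open set
$\widetilde\Omega$ with $\widetilde\Omega\setminus K=\Omega\setminus K$, and of
coefficients on $\widetilde\Omega$ that satisfy \eqref{coe} and agree with the
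periodic ones outside $K$. It defines operators \eqref{ops} in the same way.
Since $R$ can be increased, every bounded defect is of this type. We address
the following spectral problem.

\begin{itemize}
\item[{\bf(SP)}] {\em Is the positive spectrum of the periodic operators
\eqref{ops} purely absolutely continuous? Can a defect create a positive
eigenvalue?}
\end{itemize}

These operators describe diffraction gratings, periodic arrays of scatterers,
photonic crystal slabs and periodically modulated fibers. Such structures
carry guided waves, which decay in $y$, and they may do so even at frequencies
where radiation is allowed \cite{BSt,HZ}. The first question asks whether a
band of guided waves can be flat. The second asks whether a cavity cut in the
structure can store energy without any radiation loss.

For media that are periodic in all directions, absolute continuity goes back
to Thomas \cite{Th} for Schr\"odinger operators. It was extended to magnetic
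potentials in \cite{BS,So} and to smooth isotropic Maxwell operators in
\cite{Mo}. Thomas's method needs resolvent estimates at large imaginary
quasimomenta, and these are not available for general leading coefficients in
dimension three or more. That case is known under a reflection symmetry
\cite{Fr}, and is otherwise a long-standing conjecture; see \cite{Ku}. The
absence of embedded eigenvalues for local defects was obtained in \cite{KV}
under a hypothesis on the irreducible components of the Fermi variety.

For open structures, the closest results on the first question are those of
Filonov and Klopp \cite{FK1,FK2}. They treat Schr\"odinger operators and
isotropic Maxwell operators with regular coefficients, and allow
superexponentially decaying tails in $y$. We also mention \cite{FS} for
periodic boundary conditions on a flat boundary, and \cite{HR} for line
defects in planar periodic media. These works follow Thomas's method, and do
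not reach general anisotropic or discontinuous leading coefficients, or
general obstacles. For the second question, trapped modes have been excluded
when the background is invariant under all translations in $x$
\cite{We,Ha}, for junctions of two such guides \cite{BGH}, for homogeneous
media filling a sector of opening larger than $\pi$ \cite{BFHT}, and under
geometric monotonicity conditions \cite{CM}. For a general periodic
background their absence is taken as a hypothesis, as in \cite{Ki}.

Our approach comes from the work of Kian and Uhlmann \cite{KU} on an inverse
problem for a wave equation with nonlocal attenuation. They reach general
leading coefficients by making the nonlocal terms responsible for all the
unique continuation, and they enlarge the zero set of a solution by
alternating two continuation principles. The operators \eqref{ops} are local,
but they contain a term of the same nature. For $m=1$, eliminating an end with
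unit wave speed leaves the boundary operator $(-\Delta_x-\lambda)^{1/2}$,
whose imaginary part is the attenuation due to radiation. We show that this
term suffices to solve \textbf{(SP)}.

The results are stated in Section~\ref{s2}. Section~\ref{s3} reduces the
equation to a nonlocal problem on a bounded cell and establishes the
continuation principles. The two theorems are proved in Sections~\ref{s4}
and~\ref{s5}.

\section{Main results}\label{s2}

By \emph{leading coefficients} we mean $a$ in the acoustic case and
$(\varepsilon,\mu)$ in the Maxwell case. We call them \emph{piecewise
Lipschitz} if the domain is, up to a null set, a union of disjoint connected
open sets $\Omega_i$ with two properties. First, on each $\Omega_i$ the
leading coefficients agree with uniformly positive symmetric Lipschitz matrix
functions defined on $\R^{d+m}$. Second, any two of the $\Omega_i$ are linked
by a finite chain of neighbors. Here two sets are neighbors if some ball in
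the domain meets both and is covered by them up to a null set.

\begin{thm}\label{t1}
For each of the operators \eqref{ops} the following holds.
\begin{itemize}
\item[(i)] For the periodic structure, and for every structure with a defect
in $K$, all eigenfunctions with positive eigenvalue vanish for $|y|>R$.
\item[(ii)] The periodic operator has no singular continuous spectrum.
\item[(iii)] A structure as in {\rm(i)} with piecewise Lipschitz leading
coefficients has no positive eigenvalue. If it is periodic, its spectrum in
$(0,\infty)$ is purely absolutely continuous.
\end{itemize}
\end{thm}

As far as we know, this is the first answer to either question in
\textbf{(SP)} for general leading coefficients or general obstacles. The
defect need not be small or bounded. When $d=1$ it may occupy a whole half of
the guide, so junctions of two different periodic guides with a common axis
are covered. When $d=2$ it may fill any sector of the slab of opening less
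than $\pi$.

Some regularity is necessary in (iii). In dimension at least three,
Filonov \cite{Fi} constructed a H\"older continuous matrix $a$ for which
$-\dv(a\nabla\,\cdot\,)$ has a compactly supported eigenfunction. Periodic
copies of this example give an eigenvalue of infinite multiplicity. Part (i)
shows that, for measurable coefficients, a failure of local unique
continuation is the only possible source of positive eigenvalues.

When the nonlocal term is present in the equation itself, as in \cite{KU},
neither an end nor any regularity is needed.

\begin{thm}\label{t2}
Let $s\in(0,1)$, $\kappa>0$ and $M\geq0$, with $M>0$ if $d=1$. Let
$V\in L^\infty(\R^d;\R)$ and the real symmetric matrix function $a$ on $\R^d$
be $\Gamma$-periodic. Assume that $a$ satisfies \eqref{coe} or that
$a\equiv0$. Then
$$L=-\dv(a\nabla\,\cdot\,)+\kappa(M^2-\Delta)^s+V$$
has purely absolutely continuous spectrum in $L^2(\R^d)$.
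\end{thm}

The case $a\equiv0$ contains the periodic fractional and pseudo-relativistic
Schr\"odinger operators. We make no claim for $\kappa=0$, which is the
conjecture recalled above, nor about the singular continuous spectrum of a
structure with a defect.

Both proofs use the fact that the local part of the equation is polynomial in
the quasimomentum $k$, whatever its coefficients. All the branch points
therefore belong to the nonlocal term. For Theorem~\ref{t1} we alternate two
steps. Energy balance cancels the Fourier modes that can radiate at a given
$k$. Analytic continuation then carries these cancellations to other values of
$k$, where new modes can radiate. No estimate at large imaginary $k$ is
needed. From \cite{KU} we take the strategy and no specific result. The link
between branch points and nonlocal unique continuation is due to Isakov and
others; see \cite{GR}. For translation invariant backgrounds, analytic
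continuation from radiating to evanescent modes is the method of
\cite{We,BGH,Ha}. There the modes decouple, whereas here the periodic medium
couples all of them.

\section{Preliminary properties}\label{s3}

\subsection{Floquet decomposition}

We treat the two operators together. In the acoustic case, let $D=\nabla$,
$A=a$, and let $\cV$ be the form domain. In the Maxwell case, let
$\rho=\varepsilon$ and
$$Du=(\curl u,\dv(\varepsilon u)),\quad A=\operatorname{diag}(\mu^{-1},\beta),
\quad\cV=\{u\in H_0(\curl,\Omega):\dv(\varepsilon u)\in L^2\},$$
where the scalar $\beta$ equals $\varepsilon^{-2}\mu^{-1}$ on the ends and $1$
elsewhere. Let $H$ be the self-adjoint operator in $L^2(\Omega,\rho)$ given by
the form $\int A\,Du\cdot\overline{Dv}$ on $\cV$. In the Maxwell case, the
orthogonal decomposition
$\overline{\nabla H^1_0}\oplus\{u:\dv(\varepsilon u)=0\}$ reduces both $H$ and
the Maxwell operator. The latter is zero on the first summand and equals $H$
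on the second. It is therefore enough to study $H$.

If $\varphi$ is smooth and bounded together with its gradient, multiplication
by $\varphi$ preserves $\cV$ and
\begin{equation}\label{leib}
D(\varphi u)=\varphi Du+\sigma(\nabla\varphi)u ,
\end{equation}
where $\sigma(\xi)u=u\xi$, respectively
$\sigma(\xi)u=(\xi\times u,\ \xi\cdot\varepsilon u)$.

Let $\T=\R^d/\Gamma$, and let $\Gamma^*$ be the set of $n\in\R^d$ with
$n\cdot\Gamma\subset2\pi\mathbb Z$. Let $\cV_\sharp$ be the space defined like
$\cV$ on $\Omega/\Gamma$. For $(k,\lambda)\in\C^d\times\C$, put
$D_k=D+i\sigma(k,0)$ and
$$\fp_{k,\lambda}[u,v]=\int_{\Omega/\Gamma}
\big(A\,D_ku\cdot\overline{D_{\bar k}v}-\lambda\rho u\cdot\bar v\big),
\qquad u,v\in\cV_\sharp .$$
This expression is polynomial in $(k,\lambda)$. We use $\fp_{0,-1}$ as the
scalar product of $\cV_\sharp$. Let $\cV_r$ be the subspace of functions that
vanish for $|y|>r$, and let $\cV_r^*$ be its antidual. The embedding
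$\cV_r\subset L^2$ is compact. After localization, this is Rellich's theorem in
the acoustic case. In the Maxwell case it is the corresponding theorem for
$\cV$ on bounded Lipschitz domains, valid for measurable $\varepsilon$
\cite{Web,Pi}.

For real $k$, let $H(k)$ be the operator with form $\fp_{k,0}$. The Floquet
transform
$$\hat u(k)(x,y)=\sum_{\gamma\in\Gamma}e^{-ik\cdot(x+\gamma)}u(x+\gamma,y)$$
is unitary up to a constant when $k$ ranges over any cell of $\Gamma^*$. It
satisfies $\widehat{Du}(k)=D_k\hat u(k)$ and turns $H$ into the direct integral
of the $H(k)$; see \cite{Ku} and \cite[Section XIII.16]{RS}. In particular, for
a Borel set $E\subset\R$,
\begin{equation}\label{di}
\mathbf 1_E(H)=0\iff\mathbf 1_E(H(k))=0\ \text{ for almost every }k\in\R^d .
\end{equation}

On the end $e$, let $\alpha_e$ be the value of $a$, respectively $\mu^{-1}$,
and let $c_e^2=\alpha_e/\rho$. With $\Delta_k=(\nabla_x+ik)^2+\Delta_y$ acting
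on each component, we have
\begin{equation}\label{helm}
\fp_{k,\lambda}[u,v]=\alpha_e\big\langle(-\Delta_k-\lambda c_e^{-2})u,v
\big\rangle,\qquad v\in C_0^\infty(\T\times G_e).
\end{equation}
On functions supported in $\T\times G_e$, at positive distance from
$\{|y|=R\}$, the norms of $\cV_\sharp$ and $H^1(\T\times\R^m)$ are equivalent.
In the Maxwell case this follows from
$\norm{\nabla u}^2=\norm{\curl u}^2+\norm{\dv u}^2$.

\subsection{The nonlocal problem on a bounded cell}

We need three classical facts about the Laplacian in $\R^m$; see
\cite{Me,Re}. For $m=1$ they follow from explicit formulas. Let
$\C^\pm=\C\setminus\{\mp it:t\geq0\}$.

\begin{itemize}
\item[(F1)] There are holomorphic families
$r^\pm(\zeta):L^2(\{|y|<2R\})\to H^2(\{|y|<4R\})$, $\zeta\in\C^\pm$, which
agree with $(-\Delta_y-\zeta)^{-1}$ when $\pm\im\zeta>0$ or $\re\zeta<0$.
\item[(F2)] If $\zeta>0$, then $\pm\im\langle r^\pm(\zeta)g,g\rangle\geq0$. If
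equality holds, then $r^\pm(\zeta)g=0$ for $|y|>2R$.
\item[(F3)] If $\zeta>0$, every solution $w\in L^2(G_e)$ of
$-\Delta_yw=\zeta w$ is zero.
\end{itemize}

Fix a real $\psi\in C_0^\infty(\{|y|<4R\})$ equal to $1$ for $|y|\leq3R$. Fix
real functions $\chi_e\in C^\infty(\R^m)$ with support in $G_e$, equal to $1$
on $G_e\cap\{|y|\geq2R\}$. Set
$$K_eu=-2\nabla\chi_e\cdot\nabla_yu-(\Delta\chi_e)u .$$
The operator $K_e:\cV_\sharp\to L^2(\T\times\R^m)$ is bounded, and $K_eu$
vanishes for $|y|>2R$.

A \emph{channel} is a pair $j=(e,n)$ with $n\in\Gamma^*$. We write $u_j(y)$ and
$g_j(y)$ for the $n$-th Fourier coefficients in $x$ of $\chi_eu$ and $K_eu$.
The derivatives of $\chi_e$ vanish almost everywhere on $\{\chi_e=0\}$, so
\begin{equation}\label{ug}
u_j=0\ \Longrightarrow\ g_j=0 .
\end{equation}
We also set
$$\zeta_j(k,\lambda)=\lambda c_e^{-2}-(k+n)\cdot(k+n).$$
For a finite set $S$ of channels, let $\cU_S^\pm$ be the set of
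$(k,\lambda)\in\C^{d+1}$ such that $\zeta_j\in\C^\pm$ for all $j\notin S$. On
this set we define
$$\cA^\pm_S(k,\lambda):\cV_{4R}\to
Y:=\cV_{3R}^*\times\prod_eH^1(\T\times\R^m),$$
$$\cA^\pm_S(k,\lambda)u=\Big(\fp_{k,\lambda}[u,\cdot],\ \Big(\chi_eu-
\psi\sum_{n:\,(e,n)\notin S}e^{in\cdot x}\,r^\pm(\zeta_{e,n})g_{e,n}\Big)_e
\Big).$$
The first component is the local equation. The second requires the channels in
$S$ to vanish and imposes a radiation condition on the others. By \eqref{ug},
on $\cU^\pm_\emptyset$ we have
\begin{equation}\label{mono}
\cA^\pm_Su=(F,0)\iff\cA^\pm_\emptyset u=(F,0)\ \text{ and }\ u_j=0
\text{ for all }j\in S .
\end{equation}
We call an operator \emph{semi-Fredholm} if it has finite-dimensional kernel
and closed range.

\begin{lem}\label{l1}
The set $\cU_S^\pm$ is open, and $\cA_S^\pm$ is a holomorphic family of
semi-Fredholm operators on it.
\end{lem}

\begin{proof}
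Let $(k,\lambda)$ range over a bounded set. For all but finitely many channels
we have $\re\zeta_j\leq-1-|n|^2/2$. For these channels, $r^\pm(\zeta_j)$ is a
Fourier multiplier in $y$ whose symbol is at most $2(1+|n|^2+|\eta|^2)^{-1}$ in
modulus. Together with (F1), this shows that $\cU_S^\pm$ is open and that the
terms $\psi\sum_n$ are holomorphic families of bounded operators from
$\cV_{4R}$ to $H^2$. Because of the factor $\psi$, they are compact with values
in $H^1$.

Each term of $\fp_{k,\lambda}-\fp_{0,-1}$ contains $u$ or $v$ without
derivatives, so this difference is compact from $\cV_{4R}$ to $\cV_{3R}^*$.
Hence $\cA_S^\pm$ is a compact perturbation of
$\cA_0u=(\fp_{0,-1}[u,\cdot],(\chi_eu)_e)$. Let $\chi=\sum_e\chi_e$. Then
$v=(1-\chi)u$ belongs to $\cV_{3R}$, and
$$\norm{v}^2_{\cV_\sharp}=\fp_{0,-1}[u,v]-\fp_{0,-1}[\chi u,v].$$
It follows that $\norm{u}_{\cV_\sharp}\leq C\norm{\cA_0u}_Y$, which proves the
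lemma.
\end{proof}

A real pair $(k,\lambda)$ is called \emph{regular} if no $\zeta_j$ vanishes.
We then denote by $O=O(k,\lambda)$ the finite set of \emph{open} channels,
namely those with $\zeta_j>0$. At a regular pair, $\cA_S^+=\cA_S^-$ whenever
$S\supset O$. Part (a) of the next result is our first continuation principle.

\begin{prop}\label{p1}
Let $(k,\lambda)$ be regular.
\begin{itemize}
\item[(a)] If $\cA^\pm_\emptyset u=0$, then $u_j=0$ for all $j\in O$. In
particular, $\ker\cA_\emptyset^+=\ker\cA_\emptyset^-$.
\item[(b)] Let $U\in\cV_\sharp$, and assume that $F=\fp_{k,\lambda}[U,\cdot]$
vanishes on $C_0^\infty(\T\times G_e)$ for every $e$. Then $U_j=0$ for all
$j\in O$, and $\cA^\pm_\emptyset(\psi U)=(F,0)$.
\item[(c)] The operator $\cA^+_\emptyset$ fails to be injective if and only if
$\lambda$ is an eigenvalue of $H(k)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For real $\varphi=\varphi(y)$, formula \eqref{leib} gives
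\begin{equation}\label{flux}
\im\fp_{k,\lambda}[w,\varphi w]
=\im\int A\,D_kw\cdot\overline{\sigma(\nabla\varphi)w}.
\end{equation}
By \eqref{helm}, $u$ is smooth in $\T\times(G_e\cap\{|y|<3R\})$. Choose $w_e$
smooth, compactly supported in this set, and equal to $u$ near the support of
$\nabla\chi_e$. Test the equation with $(1-\sum_e\chi_e^2)u\in\cV_{3R}$. Using
\eqref{flux} and then \eqref{helm}, we obtain
$$0=\sum_e\im\fp_{k,\lambda}[w_e,\chi_e^2w_e]
=\sum_e\alpha_e\im\big\langle-\Delta_k(\chi_ew_e)-K_ew_e,\ \chi_ew_e\big\rangle
=\sum_e\alpha_e\im\langle\chi_eu,K_eu\rangle .$$
By Parseval's identity,
$$\sum_{j=(e,n)}\alpha_e\im\langle r^\pm(\zeta_j)g_j,g_j\rangle=0 .$$
The terms with $\zeta_j<0$ are zero, and the others have a common sign by (F2).
Hence every term is zero. By (F2) again, for $j=(e,n)\in O$ we have $u_j=0$ for
$|y|>2R$. The $n$-th Fourier coefficient of $u$ solves a Helmholtz equation in
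the connected set $G_e\cap\{|y|<3R\}$, so it is analytic there and must vanish.
Thus $u_j=0$. The equality of the kernels follows from \eqref{mono} with $S=O$.

(b) By \eqref{helm}, the $n$-th Fourier coefficient of $U$ is an $L^2$ solution
of $-\Delta_yw=\zeta_jw$ in $G_e$. If $j\in O$, it vanishes by (F3), so
$U_j=g_j=0$. Otherwise $\zeta_j<0$ and $(-\Delta_y-\zeta_j)U_j=g_j$ in $\R^m$,
so $U_j=(-\Delta_y-\zeta_j)^{-1}g_j$. The claim follows because $\psi=1$ for
$|y|\leq3R$.

(c) If $U$ is an eigenfunction, then $\psi U\in\ker\cA_\emptyset^+$ by (b).
Moreover $\psi U\neq0$, since $U$ is analytic in the ends. Conversely, let
$0\neq u\in\ker\cA_\emptyset^+$, and set
$$W_e=\sum_{n:\,(e,n)\notin O}e^{in\cdot x}(-\Delta_y-\zeta_{e,n})^{-1}g_{e,n}
\in H^2(\T\times\R^m).$$
By (a) and \eqref{mono}, $\chi_eu=\psi W_e$. Define $U=u$ for $|y|<3R$, and
$U=W_e$ on $\T\times(G_e\cap\{|y|>2R\})$. The two definitions agree on the
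overlap, and each solves the equation where it applies. Therefore
$U\in\cV_\sharp$ and $H(k)U=\lambda U$. Finally $U\neq0$, since $u=\psi U$.
\end{proof}

\subsection{Unique continuation in the quasimomentum}

The second continuation principle is abstract.

\begin{prop}\label{p2}
Let $\cA(z):X\to Y$ be a holomorphic family of semi-Fredholm operators between
separable Hilbert spaces, defined on a complex manifold $\cU$. Let $\nu\geq1$.
\begin{itemize}
\item[(a)] The set $\{z:\dim\ker\cA(z)\geq\nu\}$ is locally the common zero set
of a family of holomorphic functions. If $\cU$ is connected and, in some chart,
this set contains a real subset of positive measure, then it equals $\cU$. If
$\cU$ is open in $\C^d$, then $\dim\ker\cA$ is constant near almost every point
of $\cU\cap\R^d$.
\item[(b)] Let $\cU$ be open in $\C^d$, and let $\Theta\subset\R^d$ be an open
convex cone. Let $\cF:\R^d+i\Theta\to Y$ be holomorphic. Assume that
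$\cF(\cdot+i\eta)$ has a limit in $L^2_{\rm loc}(\R^d;Y)$, still denoted by
$\cF$, as $\eta\to0$ in $\Theta$. Put
$$N(k)=\{(u,c)\in X\times\C:\ \cA(k)u=c\,\cF(k)\}.$$
Let $k_1,k_2\in\cU\cap\R^d$ be the endpoints of a path whose other points lie
in $\cU\cap(\R^d+i\Theta)$. If $\dim N(k)\geq\nu$ for almost every real $k$
near $k_1$, then the same holds near $k_2$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $z_0\in\cU$. Let $X_0=\ker\cA(z_0)$, and let $\Pi$ be the orthogonal
projection onto the range of $\cA(z_0)$. On a small ball $B$ centered at $z_0$,
the operator $\Pi\cA(z):X_0^\perp\to\Pi Y$ has a holomorphic inverse $G(z)$.
Put $Q(z)=1-\cA(z)G(z)\Pi$. For $u_0\in X_0$, $u_1\in X_0^\perp$ and $F\in Y$,
the equation $\cA(z)(u_0+u_1)=cF$ is equivalent to
$$u_1=G(z)\Pi\big(cF-\cA(z)u_0\big),\qquad Q(z)\big(\cA(z)u_0-cF\big)=0 .$$
The last equation has finitely many unknowns $(u_0,c)$. Its solution space has
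dimension at least $\nu$ exactly when countably many minors vanish. Since $F$
enters only one column, each minor has the form $\Phi_0(z)+\Phi_1(z)F$, with
$\Phi_0:B\to\C$ and $\Phi_1:B\to Y'$ holomorphic.

Omitting the unknown $c$ gives the first assertion of (a). The second follows
from the identity theorem. For the third, note that on each component of $\cU$
the dimension exceeds its minimum only on a closed set, which meets $\R^d$ in a
null set by the second assertion.

For (b), take $F=\cF(z)$. The set $\{\dim N\geq\nu\}$ is then locally defined
by holomorphic equations in $\cU\cap(\R^d+i\Theta)$. It therefore contains
every component of this open set in which it has an interior point. Now let
$z_0$ be $k_1$ or $k_2$. Each minor is holomorphic in the convex set
$B\cap(\R^d+i\Theta)$. Its boundary value in $L^2_{\rm loc}(B\cap\R^d)$ is the
corresponding minor at real $k$.

Such a function is identically zero if and only if its boundary value is zero.
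Indeed, suppose that the boundary value is zero, and mollify in the real
variables. On each half-disc $\{k+t\theta:\im t\geq0,\ |t|\text{ small}\}$,
with $\theta\in\Theta$ and $k$ real near $z_0$, the mollified function is
continuous and vanishes for real $t$. It vanishes by the reflection principle,
and so does the original function. The converse is clear.

The inequality $\dim N\geq\nu$ thus passes from the real points near $k_1$ to
the component containing the path, and from there to the real points near
$k_2$.
\end{proof}

The last lemma follows an argument of \cite{FK1}.

\begin{lem}\label{l2}
Let $\mathcal W\subset\R^d\times\R$ be open, and let $Z\subset\mathcal W$ be
locally the common zero set of a family of real-analytic functions. Let
$E\subset\R$ be a null set such that $\{k:(k,\lambda)\in Z\}$ has empty
interior for every $\lambda\in E$. Then the projection of
$Z\cap(\R^d\times E)$ onto $\R^d$ is a null set.
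\end{lem}

\begin{proof}
Near any point of $Z\cap(\R^d\times E)$ there are a real-valued analytic
function $\Phi$ vanishing on $Z$ and a multi-index $\gamma$ such that
$\partial_k^\gamma\Phi$ does not vanish. In this neighborhood, $Z$ is covered
by the sets
$\{\partial_k^\beta\Phi=0,\ \partial_{k_l}\partial_k^\beta\Phi\neq0\}$. Each of
them is locally a smooth graph $k_l=h(k',\lambda)$, where $k'$ denotes the
other coordinates. The smooth map $(k',\lambda)\mapsto(k',h(k',\lambda))$ sends
the null set $\{\lambda\in E\}$ to a null set. Countably many such graphs cover
$Z\cap(\R^d\times E)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Steps 1--3 prove (i), Step 4 proves (ii), and Step 5 proves (iii).

\medskip
\textbf{Step 1.} We replace the defect by a source. Let $u$ be an eigenfunction
with eigenvalue $\lambda>0$ of a structure with a defect in $K$. The periodic
structure is a special case. In the Maxwell case, testing with gradients shows
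that $\dv(\varepsilon u)=0$.

Choose a real smooth $\varphi$, bounded together with its gradient, equal to
$0$ near $K$ and to $1$ at distance at least $1$ from $K$. After increasing $R$
and moving $x_0$ in the direction $-\omega$, we may assume that $1-\varphi$ is
supported in the set \eqref{K}. It suffices to prove (i) for the new $R$,
because $u$ is analytic in the original ends.

The function $w=\varphi u$ belongs to $\cV$. Testing the eigenvalue equation
with $\varphi v$ and using \eqref{leib}, we find
$$\int_\Omega\big(A\,Dw\cdot\overline{Dv}-\lambda\rho w\cdot\bar v\big)
=\int_\Omega\big(f_1\cdot\overline{Dv}+f_0\cdot\bar v\big),\qquad v\in\cV .$$
Here $f_1=A\sigma(\nabla\varphi)u$ and $f_0=-\sigma(\nabla\varphi)^TA\,Du$
belong to $L^2$ and are supported in $K$. Hence, for almost every $k\in\R^d$,
we have $\hat w(k)\in\cV_\sharp$ and
\begin{equation}\label{fib}
\fp_{k,\lambda}[\hat w(k),v]=F(k)v:=\int_{\Omega/\Gamma}
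\big(\hat f_1(k)\cdot\overline{D_{\bar k}v}+\hat f_0(k)\cdot\bar v\big),
\qquad v\in\cV_\sharp .
\end{equation}

Consider the open convex cone
$$\Theta=\{\eta\in\R^d:\ \eta\cdot x<0\text{ whenever }x\neq0\text{ and }
x\cdot\omega\geq\delta|x|\},$$
which contains $-\omega$. For $\eta\in\Theta$, the function $e^{\eta\cdot x}$
decays exponentially on $K$ and is bounded there by $e^{\eta\cdot x_0}$. So the
series defining $\hat f_0$ and $\hat f_1$ converge locally uniformly in
$\R^d+i\Theta$. Moreover, $\hat f_l(\cdot+i\eta)$ is the Floquet transform of
$e^{\eta\cdot x}f_l$, which tends to $f_l$ in $L^2$ as $\eta\to0$ in $\Theta$.
Thus $\cF(k)=(F(k),0)\in Y$ satisfies the hypotheses of
Proposition~\ref{p2}(b).

From now on $\lambda$ is fixed and omitted from the notation. The channel
$j=(e,n)$ is open exactly in the ball
$$B_j=\{k\in\R^d:\ |k+n|<\sqrt\lambda/c_e\},$$
which is nonempty because $\lambda>0$. The spheres $\partial B_j$ form a locally
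finite family. Their union $\mathcal T$ is a closed null set, and $O(k)$ is
locally constant outside $\mathcal T$. Define
$$N_S^\pm(k)=\{(v,c)\in\cV_{4R}\times\C:\ \cA_S^\pm(k)v=c\,\cF(k)\}.$$
By \eqref{fib} and Proposition~\ref{p1}(b), for almost every real $k$,
\begin{equation}\label{N1}
N^\pm_\emptyset(k)=\C\,(\psi\hat w(k),1)\oplus
\big(\ker\cA^\pm_\emptyset(k)\times\{0\}\big).
\end{equation}
The open channels vanish on both summands, by Proposition~\ref{p1}(a) and (b).
With \eqref{mono}, this gives, for almost every real $k$ and all finite $S$,
\begin{equation}\label{N2}
N_S^\pm(k)=N^\pm_{S\cup O(k)}(k)\subset N_\emptyset^\pm(k).
\end{equation}

\medskip
\textbf{Step 2.} We show that vanishing channels can be carried across
$\mathcal T$. Fix $\nu\geq1$. A pair $(k_1,S)$ is called \emph{admissible} if
$k_1\in\R^d\setminus\mathcal T$, the finite set $S$ contains $O(k_1)$, and
$\dim N_S^\pm(k)\geq\nu$ for almost every real $k$ near $k_1$. The last
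condition does not depend on the sign, since $S\supset O(k_1)$.

Let $(k_1,S)$ be admissible. Let $k_2\in\R^d\setminus\mathcal T$ be such that
$\theta=k_2-k_1\in\pm\Theta$ for one of the two signs, which we use throughout
this step. Assume that the segment $[k_1,k_2]$ contains at most one point of
$\mathcal T$ and is not tangent to any $\partial B_j$. We claim that
\begin{equation}\label{step}
(k_2,\ S\cup O(k_2))\ \text{ is admissible.}
\end{equation}

For small $\tau>0$, consider the path
$$k(t)=k_1+\big(t\pm i\tau t(1-t)\big)\theta,\qquad0\leq t\leq1 .$$
Apart from its endpoints, it lies in $\R^d+i\Theta$. Let $j\notin S$, and
consider the real quadratic polynomial $q_j(z)=\zeta_j(k_1+z\theta)$. For real
$t$ and $b$,
$$q_j(t+ib)=q_j(t)+b^2|\theta|^2+ib\,q_j'(t).$$
We have $q_j(0)<0$ because $j\notin O(k_1)$. By assumption, $q_j$ has at most
one zero in $[0,1]$, and such a zero is simple and interior. So $q_j'>0$ at
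this zero, and $\pm\im\zeta_j(k(t))>0$ for $t$ in a neighborhood of it that
does not depend on $\tau$. For the remaining $t$, we have
$\re\zeta_j(k(t))\neq0$ if $\tau$ is small. Only finitely many channels
restrict the choice of $\tau$, since $\re\zeta_j\to-\infty$ uniformly on
bounded sets as $|n|\to\infty$.

Hence $\zeta_j(k(t))\in\C^\pm$ for all $j\notin S$ and all $t\in[0,1]$, so the
path lies in the domain of $\cA_S^\pm$. By Lemma~\ref{l1} and
Proposition~\ref{p2}(b), $\dim N_S^\pm(k)\geq\nu$ for almost every real $k$
near $k_2$. The claim \eqref{step} now follows from \eqref{N2}.

\medskip
\textbf{Step 3.} We now cancel every channel. By Proposition~\ref{p2}(a),
almost every $k_0\in\R^d\setminus\mathcal T$ has a neighborhood on which
$\dim\ker\cA_\emptyset^+$ is constant. Fix such a point and denote the constant
by $\nu-1$. By \eqref{N1}, $\dim N_\emptyset^+(k)=\nu$ almost everywhere near
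$k_0$. By \eqref{N2}, the pair $(k_0,O(k_0))$ is admissible.

Let $j$ be any channel, and choose $k'\in B_j\setminus\mathcal T$. The lines
through $k_0$ or $k'$ that are tangent to one of the spheres lie in a countable
union of proper quadrics, which is a null set. The open set
$(k_0+\Theta)\cap(k'+\Theta)$ is nonempty. Choose a point $k''$ in it, outside
$\mathcal T$ and outside these lines.

The closed polygonal line with successive vertices $k_0,k'',k',k'',k_0$ meets
$\mathcal T$ at finitely many points. It can therefore be divided into finitely
many segments of the type considered in Step 2, with $k'$ among the division
points. Applying \eqref{step} to each segment in turn, we return to $k_0$ with
an admissible pair $(k_0,S)$ such that $j\in O(k')\subset S$.

For almost every $k$ near $k_0$, the space $N_S^+(k)$ is then a subspace of
dimension at least $\nu$ of the $\nu$-dimensional space $N_\emptyset^+(k)$. The
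two spaces coincide, so $(\psi\hat w(k))_j=0$ by \eqref{N1} and \eqref{mono}.

The point $k_0$ ranges over an open set of full measure, and there are
countably many channels. We conclude that $\psi\chi_e\hat w(k)=0$ for every $e$
and almost every $k$. Thus $w=0$ for $2R<|y|<3R$. In the ends, $u=w$ is
analytic, so it vanishes there. This proves (i).

\medskip
\textbf{Step 4.} We prove (ii). For $k\in\R^d$, let $\Sigma(k)$ consist of the
eigenvalues of $H(k)$ and the numbers $c_e^2|k+n|^2$. This set does not depend
on $R$.

Let $\lambda_0\in\R\setminus\Sigma(k)$. By Lemma~\ref{l1} and
Proposition~\ref{p1}(c), the operator $\cA_\emptyset^+(k,\lambda_0)$ is bounded
below. The same holds uniformly for $\cA_\emptyset^+(k,z)$ with $z$ near
$\lambda_0$. Let $f\in L^2(\Omega/\Gamma,\rho)$ vanish for $|y|>R$, let
$\im z>0$, and put $U=(H(k)-z)^{-1}f$. Since all the $\zeta_j(k,z)$ have
positive imaginary part, the argument of Proposition~\ref{p1}(b) gives
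$\cA_\emptyset^+(k,z)(\psi U)=((f,\cdot)_\rho,0)$. Hence
$$\big|\big((H(k)-z)^{-1}f,f\big)_\rho\big|=|(\psi U,f)_\rho|\leq C\norm f^2$$
for $z$ near $\lambda_0$ with $\im z>0$. By Stone's formula, the spectral
measure of $f$ is absolutely continuous near $\lambda_0$. As $R$ can be taken
arbitrarily large, this applies to a dense set of $f$. Therefore
$\mathbf 1_E(H(k))=0$ for every null Borel set $E$ disjoint from $\Sigma(k)$.

Now let $E$ be a null Borel set that contains no eigenvalue of $H$. For almost
every $k$, it contains none of the numbers $c_e^2|k+n|^2$. Let $\mathcal W$ be
the set of regular pairs, and let $Z\subset\mathcal W$ be the set where
$\lambda$ is an eigenvalue of $H(k)$. By Propositions~\ref{p1}(c)
and~\ref{p2}(a), $Z$ is locally defined by analytic equations. By \eqref{di},
its slice at any $\lambda\in E$ is a null set. Lemma~\ref{l2} then shows that
$E\cap\Sigma(k)=\emptyset$ for almost every $k$. So $\mathbf 1_E(H)=0$ by
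\eqref{di}. Since $H$ has at most countably many eigenvalues, (ii) follows.

\medskip
\textbf{Step 5.} We prove (iii). We use the following unique continuation
theorem. On a connected open set where the leading coefficients are Lipschitz,
a weak solution of the eigenvalue equation with $\lambda>0$ that vanishes on a
nonempty open subset is zero. This is \cite[Theorem 17.2.6]{Ho} in the acoustic
case and is proved in \cite{NW} in the Maxwell case. We pass to piecewise
Lipschitz coefficients as in \cite{BCT}.

Let $u$ be an eigenfunction with positive eigenvalue. One of the sets
$\Omega_i$ meets an end, so $u=0$ on this $\Omega_i$ by (i). Let $\Omega_l$ be
a neighbor of $\Omega_i$, and let $B$ be a ball as in the definition of
neighbors. Since $u$ and its derivatives vanish on $\Omega_i$, the function $u$
also solves in $B$ the equation with the Lipschitz coefficients associated with
$\Omega_l$. Hence $u=0$ in $B$, and then in $\Omega_l$. Following chains of
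neighbors gives $u=0$, a contradiction. Together with (ii), this proves (iii).
\qed

\section{Proof of Theorem \ref{t2}}\label{s5}

Let $p=s$ if $a\equiv0$, and $p=1$ otherwise. Let $P_n$ be the orthogonal
projection of $L^2(\T)$ onto $e_n=|\T|^{-1/2}e^{in\cdot x}$. The Floquet fibers
of $L$ are the operators from $H^p(\T)$ to $H^{-p}(\T)$ given by
$$L(k)=-(\nabla+ik)\cdot a(\nabla+ik)+V+\sum_{n\in\Gamma^*}b_n(k)P_n,\qquad
b_n(k)=\kappa\big(M^2+(k+n)\cdot(k+n)\big)^s .$$
They depend holomorphically on $k$ near $\R^d\setminus\Gamma^*$. Since
$b_n(k)=\kappa|n|^{2s}(1+O(|n|^{-1}))$, each $L(k)-\lambda$ is the sum of an
isomorphism and a compact operator. For real $k$ the spectrum of $L(k)$ is
discrete. By Proposition~\ref{p2}(a), Lemma~\ref{l2} and the analogue of
\eqref{di}, it suffices to show that $L$ has no eigenvalue. Suppose that
$\lambda$ is one.

\medskip
\textbf{Step 1.} We continue the nonlocal term around its branch points. By
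\eqref{di} and Proposition~\ref{p2}(a), $L(k)-\lambda$ fails to be injective
for all $k$ in some real ball disjoint from $\Gamma^*$. Fix a unit vector
$\theta\in\R^d$. Choose $k_0$ in this ball such that the numbers $|k_0+n|$ are
pairwise distinct and such that, if $M=0$, no $k_0+n$ is parallel to $\theta$.
Almost every $k_0$ has these properties.

For each $n$, the polynomial
$t\mapsto M^2+(k_0+n+t\theta)\cdot(k_0+n+t\theta)$ has two simple nonreal
roots, both of modulus $(M^2+|k_0+n|^2)^{1/2}$. All these roots are therefore
distinct, and they form a closed discrete set $\mathcal B\subset\C$.

The functions $b_n(k_0+t\theta)$ extend from $t=0$ to the universal cover of
$\C\setminus\mathcal B$. On a compact subset of the cover, all but finitely
many of them are given by the principal branch. Hence $L(k_0+t\theta)-\lambda$
extends to a holomorphic Fredholm family on the cover. By
Proposition~\ref{p2}(a), none of its values is injective.

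Given a finite set $S'\subset\Gamma^*$, take a loop based at $0$ with winding
number $1$ around one root for each $n\in S'$, and $0$ around all the other
roots. Along this loop the local terms return to their initial values. The
$b_n$ with $n\in S'$ are multiplied by $e^{2\pi is}$, and the other $b_n$ are
unchanged. With $z_n^*=(e^{2\pi is}-1)b_n(k_0)\neq0$, we deduce that
\begin{equation}\label{box}
L(k_0)-\lambda+\sum_{n\in S'}z_n^*P_n\quad\text{is not injective, for every
finite }S'.
\end{equation}

\medskip
\textbf{Step 2.} We show that \eqref{box} is impossible. Let
$\tau=\norm V_{L^\infty}+|\lambda|+1$, and let $S$ be a nonempty finite set
containing every $n$ with $b_n(k_0)\leq\tau$. The operator
$$L_1=L(k_0)-\lambda+\tau\sum_{n\in S}P_n$$
satisfies $L_1\geq1$, so it is invertible. For $z\in\C^S$, the operator
$L(k_0)-\lambda+\sum_{n\in S}z_nP_n$ fails to be injective if and only if
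$$\Phi(z):=\det\big(\delta_{nn'}+(z_n-\tau)\langle L_1^{-1}e_{n'},e_n\rangle
\big)_{n,n'\in S}=0 .$$
The polynomial $\Phi$ has degree at most one in each variable. By \eqref{box},
it vanishes on $\prod_{n\in S}\{0,z_n^*\}$, so it is identically zero. This
contradicts $\Phi(\tau,\dots,\tau)=1$. \qed

\begin{thebibliography}{99}

\bibitem{BCT} J. M. Ball, Y. Capdeboscq, B. Tsering-Xiao, \emph{On uniqueness
for time harmonic anisotropic Maxwell's equations with piecewise regular
coefficients}, Math. Models Methods Appl. Sci. 22 (2012).

\bibitem{BS} M. Sh. Birman, T. A. Suslina, \emph{Periodic magnetic Hamiltonian
with variable metric. The problem of absolute continuity}, St. Petersburg Math.
J. 11 (2000).

\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard, A. Tonnoir, \emph{A
Rellich type theorem for the Helmholtz equation in a conical domain}, C. R.
Math. Acad. Sci. Paris 354 (2016).

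\bibitem{BGH} A.-S. Bonnet-Ben Dhia, B. Goursaud, C. Hazard, \emph{Mathematical
analysis of the junction of two acoustic open waveguides}, SIAM J. Appl. Math.
71 (2011).

\bibitem{BSt} A.-S. Bonnet-Bendhia, F. Starling, \emph{Guided waves by
electromagnetic gratings and non-uniqueness examples for the diffraction
problem}, Math. Methods Appl. Sci. 17 (1994).

\bibitem{CM} S. N. Chandler-Wilde, P. Monk, \emph{Existence, uniqueness, and
variational methods for scattering by unbounded rough surfaces}, SIAM J. Math.
Anal. 37 (2005).

\bibitem{Fi} N. Filonov, \emph{Second-order elliptic equation of divergence
form having a compactly supported solution}, J. Math. Sci. 106 (2001).

\bibitem{FK1} N. Filonov, F. Klopp, \emph{Absolute continuity of the spectrum
of a Schr\"odinger operator with a potential which is periodic in some
directions and decays in others}, Doc. Math. 9 (2004), with erratum.

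\bibitem{FK2} N. Filonov, F. Klopp, \emph{Absolutely continuous spectrum for
the isotropic Maxwell operator with coefficients that are periodic in some
directions and decay in others}, Comm. Math. Phys. 258 (2005).

\bibitem{FS} R. L. Frank, R. G. Shterenberg, \emph{On the scattering theory of
the Laplacian with a periodic boundary condition. II. Additional channels of
scattering}, Doc. Math. 9 (2004).

\bibitem{Fr} L. Friedlander, \emph{On the spectrum of a class of second order
periodic elliptic differential operators}, Comm. Math. Phys. 229 (2002).

\bibitem{GR} M. \'A. Garc\'ia-Ferrero, A. R\"uland, \emph{On two methods for
quantitative unique continuation results for some nonlocal operators},
arXiv:2003.06402.

\bibitem{Ha} C. Hazard, \emph{On the absence of trapped modes in locally
perturbed open waveguides}, IMA J. Appl. Math. 80 (2015).

\bibitem{HR} V. Hoang, M. Radosz, \emph{Absence of bound states for waveguides
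in two-dimensional periodic structures}, J. Math. Phys. 55 (2014).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{HZ} C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos,
M. Solja\v{c}i\'c, \emph{Bound states in the continuum}, Nat. Rev. Mater. 1
(2016).

\bibitem{KU} Y. Kian, G. Uhlmann, \emph{Simultaneous recovery of various
time-dependent coefficients in a hyperbolic equation with space-time nonlocal
attenuation}, arXiv:2609.33393.

\bibitem{Ki} A. Kirsch, \emph{A scattering problem for a local perturbation of
an open periodic waveguide}, Math. Methods Appl. Sci. 45 (2022).

\bibitem{Ku} P. Kuchment, \emph{An overview of periodic elliptic operators},
Bull. Amer. Math. Soc. 53 (2016).

\bibitem{KV} P. Kuchment, B. Vainberg, \emph{On absence of embedded eigenvalues
for Schr\"odinger operators with perturbed periodic potentials}, Comm. Partial
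Differential Equations 25 (2000).

\bibitem{Me} R. B. Melrose, \emph{Geometric Scattering Theory}, Cambridge
University Press, 1995.

\bibitem{Mo} A. Morame, \emph{The absolute continuity of the spectrum of
Maxwell operator in a periodic media}, J. Math. Phys. 41 (2000).

\bibitem{NW} T. Nguyen, J.-N. Wang, \emph{Quantitative uniqueness estimate for
the Maxwell system with Lipschitz anisotropic media}, Proc. Amer. Math. Soc.
140 (2012).

\bibitem{Pi} R. Picard, \emph{An elementary proof for a compact imbedding
result in generalized electromagnetic theory}, Math. Z. 187 (1984).

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics
IV}, Academic Press, 1978.

\bibitem{Re} F. Rellich, \emph{\"Uber das asymptotische Verhalten der
L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jahresber.
Deutsch. Math.-Verein. 53 (1943).

\bibitem{So} A. V. Sobolev, \emph{Absolute continuity of the periodic magnetic
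Schr\"odinger operator}, Invent. Math. 137 (1999).

\bibitem{Th} L. E. Thomas, \emph{Time dependent approach to scattering from
impurities in a crystal}, Comm. Math. Phys. 33 (1973).

\bibitem{Web} Ch. Weber, \emph{A local compactness theorem for Maxwell's
equations}, Math. Methods Appl. Sci. 2 (1980).

\bibitem{We} R. Weder, \emph{Spectral and Scattering Theory for Wave
Propagation in Perturbed Stratified Media}, Springer, 1991.

\end{thebibliography}

\end{document}
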